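\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\title{Equality in Harper's vertex-isoperimetric theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset $A$ of the hypercube $Q_n$ is minimal if it gives equality in Harper's vertex-isoperimetric theorem. R\"aty classified the sets for which both $A$ and $A^c$ are minimal, and we call these sets standard.

We remove the hypothesis on the complement. We attach to each system of Hamming balls an explicit weight, independent of the dimension, and show that the minimal sets other than $\emptyset$ and $Q_n$ are exactly the complements of the systems of weight at most $n$. We prove that every minimal set is a standard set with fewer than $n$ balls of radius at most $\log_2\log_2n+O(1)$ removed, and we find the largest distance from a minimal set to the standard sets up to a constant factor. Finally, for all $n$, $m$ and $t$ we determine whether every minimal set of size $m$ has a standard $t$-neighbourhood.
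\end{abstract}

\section{Introduction}

Let $X=\{1,\dots,n\}$, where $n\geq2$, and let $Q_n$ be the power set $\PP(X)$ with the distance $d(x,y)=|x\Delta y|$. We write $B(x,r)$ for the ball of radius $r$ about $x$. For $A\subseteq Q_n$ put $N^t(A)=\bigcup_{x\in A}B(x,t)$ and $N(A)=N^1(A)$. In the \emph{simplicial order}, $x$ precedes $y$ if $|x|<|y|$, or if $|x|=|y|$ and $\min(x\Delta y)\in x$. Put $\nu(m)=|N(I)|$, where $I$ is the initial segment of size $m$.

\begin{thm}[Harper \cite{Ha}]
Every $A\subseteq Q_n$ satisfies $|N(A)|\geq\nu(|A|)$.\hfill$\square$
\end{thm}

We call $A$ \emph{minimal} if equality holds. Our aim is to describe all minimal sets.

The simplest examples come from adding a parity coordinate, a familiar device (see \cite{KW,Ti}). Let $Y=X\cup\{0\}$. The \emph{even lift} of $A$ is the subset of $\PP(Y)$ obtained by adding $0$ to the members of $A$ of odd size, and the \emph{odd lift} is obtained by adding $0$ to the other members. Write $\Gamma S$ for the set of vertices adjacent to a member of $S\subseteq\PP(Y)$. Then $\Gamma$ takes each lift of $A$ to the lift of $N(A)$ of the opposite parity. We call $A$ \emph{standard} if an isometry of $\PP(Y)$ takes a lift of $A$ to a lift of an initial segment. Standard sets are minimal, and their neighbourhoods and complements are standard. In answering a question of Aubrun and Szarek \cite{AS}, R\"aty proved the following.

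\begin{thm}[R\"aty {\cite[Theorems 2 and 4]{Ra}}]\label{raty}
(a) The sets $A$ and $A^c$ are both minimal if and only if $A$ is standard.

(b) If $A$ is minimal and $I$ is the initial segment of size $|A|$, then $|N^t(A)|=|N^t(I)|$ for all $t$.\hfill$\square$
\end{thm}

In \cite{Ra}, part (a) takes the form of a list $A_1,\dots,A_n$, up to isometries and complements. The two forms agree because $A_i$ arises from a lifted initial segment by exchanging the coordinates $0$ and $i$. We will use only part (b).

To state our classification we need some notation. Let $p$ be an indeterminate, and set $q=1-p$ and $z=p/q$, so that $q=1/(1+z)$. For a power series $V=\sum_{j\geq1}v_jp^j$ over $\mathbb Z$, define integers $s_j=s_j(V)$ and $c_j=c_j(V)$ by $s_0=0$ and
\begin{equation}\label{rec}
s_j=v_j+\sum_{l=2}^j(-1)^l\binom{s_{j-l+1}+1}{l},\qquad c_j=s_j-s_{j-1}.
\end{equation}
A \emph{system} is a non-empty set of pairs $(x,r)$, with $x\in Q_n$ and $r\geq0$ an integer, in which distinct pairs satisfy $d(x,x')>|r-r'|$. We think of $(x,r)$ as the ball $B(x,r)$. If the largest radius is $k-1$, let $h(u)$ be the minimum of $d(u,x)+k-r$ over the system, and put
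\begin{equation}\label{series}
V=\frac1{1-z}\Big(q^n\sum_{u\in Q_n}z^{h(u)}-z\Big).
\end{equation}
The \emph{weight} of the system is $k+s_k(V)$. An extra coordinate multiplies the sum in (\ref{series}) by $1+z$, so the weight does not change when the system is placed in a larger cube.

\begin{thm}[Classification of minimal sets]\label{class}
A set $\emptyset\neq A\subsetneq Q_n$ is minimal if and only if $A^c$ is the union of a system of weight at most $n$. This system is unique, and it has at most $n$ balls.
\end{thm}

For example, two disjoint balls of radius $2$ have $V=p+2p^2+4p^3+\cdots$ and $(s_1,s_2,s_3)=(1,3,10)$, so their complement is minimal for $n\geq13$. Every system occurs once $n$ is large, and so one cannot hope for a short list as in \cite{Ra}. The proof of Theorem \ref{class} is not long. Most of our work goes into showing that, in a given cube, only very small balls can be out of standard position. Put $\gamma_t=c_t(z)$ and $n_t=t+3+s_t(z)$, so that
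\[
\gamma_1,\gamma_2,\ldots=1,1,2,6,36,876,\ldots,\qquad n_0,n_1,\ldots=3,5,7,10,17,54,931,\ldots.
\]

\begin{thm}\label{sharp}
Let $t\geq0$, and let $A\subseteq Q_n$ be a minimal set for which $N^t(A)$ is not standard. Then
\[
n\geq n_t\qquad\text{and}\qquad|N(A^c)|\geq\nu(|A^c|)+\gamma_{t+1}.
\]
For every $n\geq n_t$ there is such a set with equality in the second inequality.
\end{thm}

The case $t=0$ is Theorem \ref{raty}(a). For $n\geq3$, let $\tau$ be the largest $t$ with $n_t\leq n$. We will see that $\tau=\log_2\log_2n+O(1)$.

\begin{thm}\label{dist}
Every minimal set is obtained from a standard set by removing fewer than $n$ balls of radius at most $\tau$, of which at most $2+2(n/2)^{2^{1-r}}$ have radius $r$, for each $r\geq1$. Moreover,
\[
\max_{A\text{ minimal}}\ \min_{S\text{ standard}}|A\Delta S|=\Theta\bigg(\binom n\tau\bigg).
\]
\end{thm}

Our last theorem treats each size separately. For $y\in Q_n$ let $I(y)$ be the set of vertices preceding $y$. If $y=\{y_1<\dots<y_k\}$, let $L_y$ be the series with $s_j=y_j-j$ for $j\leq k$ and $s_j=s_k$ for $j>k$. The \emph{defects at level $i$} of a series with $c_i\geq1$ are the following polynomials, where $g$ ranges over $s_0,\dots,s_{i-1}$:
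\[
\begin{array}{lll}
\text{type I:}&p^iq^{g+1}&\text{if }s_i\geq g+3,\\
\text{type II:}&p^{i+1}q^{g+1}&\text{if }s_i=g+2,\\
\text{type III:}&(i+1)p^{i+1}q-p^iq&\text{if }s_i=1.
\end{array}
\]
A series with $c_i=0$ has no defect at level $i$.

\begin{thm}\label{each}
Let $0<m<2^n$ with $m\neq n$, let $y$ be the vertex with $|I(y)|=2^n-m$, and let $0\leq t<k=|y|$. There is a minimal set $A$ of size $m$ for which $N^t(A)$ is not standard if and only if $L_y$ has a defect $J$ at level $k-t$ such that
\[
0\leq s_1(L_y-J)\leq\dots\leq s_k(L_y-J).
\]
\end{thm}

The excluded cases are easy: $N^k(A)=Q_n$, and all minimal sets of size $n$ are standard. In Corollary \ref{small} we write out the cases $t=0,1$. In particular, the hypothesis on $A^c$ in Theorem \ref{raty}(a) is redundant for exactly $2^{n-1}+1$ of the sizes $0<m<2^n$.

Minimal sets have been studied before. Bezrukov \cite{B1,B2} described them for the sizes that he calls critical, and Torosyan \cite{To} studied the components of solutions to the isoperimetric problem. Keevash and Long \cite{KL} and Przykucki and Roberts \cite{PR} proved stability theorems, which compare $|N(A)|$ with bounds that are attained only for special sizes.

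After \cite{Ra}, the closest work concerns the Kruskal--Katona theorem, which corresponds to sets lying between two consecutive concentric balls. Answering a question of F\"uredi and Griggs \cite{FG}, Serra and Vena \cite{SV1,SV2} characterised its extremal families, both recursively and numerically. In \cite{SV2} they also showed that every family is an induced subfamily of an extremal one, and that $O(\log\log n)$ shadows turn an extremal family into an initial segment. They gave an algorithm for deciding how many shadows may be needed at a given size. Our theorems are counterparts of these results in the whole cube. The numbers $\gamma_t$ are the hypotenusal numbers used in \cite{SV2}, and Lemmas \ref{add} and \ref{growth} are versions of the hypotenusal process of that paper. The main new step is Proposition \ref{key}. It deals with sets spread over any number of layers, and it leads to the closed criterion of Theorem \ref{each}.

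The paper is organised as follows. Section 2 contains the proof of Theorem \ref{class}. In Section 3 we show that a set which is not standard gives rise to a defect. We deduce Theorems \ref{sharp} and \ref{dist} in Section 4, and in Section 5 we construct the sets needed for Theorem \ref{each}.

\section{Classifying all minimal sets}

By (\ref{rec}), the numbers $s_1,\dots,s_j$ and the residue of $V$ modulo $p^{j+1}$ determine each other. Adding $cp^j+O(p^{j+1})$ to $V$ adds $c$ to $s_j$ and leaves the earlier numbers unchanged. We use these facts without comment.

Call $V$ a \emph{cascade} if $c_j(V)\geq0$ for all $j$. The cascades are exactly the finite or infinite sums
\begin{equation}\label{casc}
p^{b_0}+p^{b_1}q+p^{b_2}q^2+\cdots,\qquad1\leq b_0\leq b_1\leq\cdots,
\end{equation}
in which each value of $b_a$ occurs finitely often, the empty sum included. Indeed, call $b$ the \emph{level} of the term $p^bq^a$. If (\ref{casc}) has $s_j$ terms of level at most $j$, then it equals
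\[
\sum_{j\geq1}p^{j-1}(q^{s_{j-1}}-q^{s_j})=1-\sum_{j\geq1}p^{j-1}q^{s_j+1},
\]
and comparing coefficients gives (\ref{rec}). So $c_j$ counts the terms of level $j$. The terms that follow the first $\sigma$ terms add up to $q^\sigma M$, where $M$ is again a cascade. Let $\LL_j$ be the set of cascades divisible by $p^j$.

For a family $U$, let $U^{(j)}$ consist of its members of size $j$. Up-sets will never contain $\emptyset$, and for an up-set $U$ on a ground set $Z$ we put
\[
v(U)=\sum_{x\in U}p^{|x|}q^{|Z|-|x|}=q^{|Z|}\sum_j|U^{(j)}|z^j.
\]
A \emph{comb} is a family, possibly empty, of sets $x_a=K_a\cup\{u_a\}$, where $K_0\subseteq K_1\subseteq\cdots$ and the $u_a$ are distinct elements lying in none of the sets $K_0,K_1,\dots$. A superset of $x_a$ contains no earlier member if and only if it avoids $u_0,\dots,u_{a-1}$. Hence the up-set $U$ generated by a comb has $v(U)=\sum_ap^{|x_a|}q^a$. If the ground set is ordered as $K_0,u_0,K_1\setminus K_0,u_1,\dots$, then each $U^{(j)}$ is an initial segment of its layer. Note that a subfamily of a comb is a comb, and that the members of a comb without singletons have a common element.

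Write $f_r=\sum_{j\leq r}\binom nj$, and for $y=\{y_1<\dots<y_k\}\neq\emptyset$ write $y^j=\{y_1,\dots,y_j\}$.

\begin{lem}\label{seg}
The number $f_{j-1}+[z^j](1+z)^nL_y$ equals $|I(y^j)|$ for $1\leq j\leq k$, and it equals $|N(I(y))|$ for $j=k+1$. Also $N^t(I(y)^c)=I(y^{k-t})^c$ for $0\leq t\leq k$.
\end{lem}
\begin{proof}
Let $u_0<u_1<\cdots$ be the elements of $\{1,\dots,y_k\}\setminus y$, and let $K_a$ consist of the elements of $y$ below $u_a$. This comb has $s_j(L_y)$ members of size at most $j$, so its up-set $U$ has $v(U)=L_y$. For $j\leq k$, a $j$-set precedes $y^j$ exactly when it lies in $U$. Thus $B(\emptyset,j-1)\cup U^{(j)}$ is $I(y^j)$ for $j\leq k$ and $N(I(y))$ for $j=k+1$. Finally, $N(I(y)^c)$ is a final segment, and its first vertex is $y^{k-1}$.
\end{proof}

A \emph{chain} is a sequence $F_1,F_2,\dots$ of non-empty subsets of $Q_n$ with $N(F_j)\subseteq F_{j+1}$. We put $F_j=\emptyset$ for $j\leq0$. The \emph{centres of level $j$} are the members of $P_j=F_j\setminus N(F_{j-1})$. The \emph{series} $V$ of the chain is given by (\ref{series}), where
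\[
h(u)=\min\{j:u\in F_j\}=\min\{j+d(u,x):j\geq1,\ x\in P_j\}.
\]
Equivalently,
\begin{equation}\label{count}
(1+z)^nV=\sum_{j\geq1}(|F_j|-f_{j-1})z^j.
\end{equation}
The second formula for $h$ defines a chain with the same centres and the same series in every larger cube.

\begin{lem}\label{chain}
The series of a chain is a cascade, with $c_1=|P_1|-1$ and $c_j\geq|P_j|$ for $j\geq2$. Suppose that $k\geq1$ and $k+s_k\leq n$, and let $y=\{j+s_j:1\leq j\leq k\}$. Then $|F_k|=|I(y)|$ and
\begin{equation}\label{excess}
c_{k+1}=|F_{k+1}|-\nu(|F_k|).
\end{equation}
Furthermore, $A=F_k^c$ is minimal, and $N^t(A)=F_{k-t}^c$ for $0\leq t\leq k$.
\end{lem}
\begin{proof}
The value of $c_1$ follows from (\ref{count}). Suppose that $c_1,\dots,c_k\geq0$ and $k+s_k\leq n$. Then $V\equiv L_y+c_{k+1}p^{k+1}$ modulo $p^{k+2}$. So Lemma \ref{seg} gives (\ref{excess}), as well as $|F_j|=|I(y^j)|$ for $j\leq k$. By Harper's theorem, $c_{k+1}\geq|F_{k+1}|-|N(F_k)|=|P_{k+1}|$. We can always pass to a cube in which $k+s_k\leq n$, so the first assertion follows by induction on $k$.

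The set $N^t(A)$ is disjoint from $F_{k-t}$. Since $I(y)^c$ is isometric to an initial segment, Harper's theorem gives $|N^t(A)|\geq|N^t(I(y)^c)|=|F_{k-t}^c|$. Hence equality holds, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
A system defines the chain $F_j=\{u:h(u)\leq j\}$, and its union is $F_k$. The condition $d(x,x')>|r-r'|$ ensures that $P_j$ consists exactly of the centres of the balls of radius $k-j$. If the weight is at most $n$, then $A=F_k^c$ is minimal by Lemma \ref{chain}, and there are at most $1+s_k\leq n$ balls. The formula $N^t(A)=F_{k-t}^c$ recovers $k$ and $F_1,\dots,F_k$ from $A$, so the system is unique.

Conversely, let $A$ be minimal, and choose $y$ with $|I(y)|=|A^c|$. Put $k=|y|$ and $F_j=N^{k-j}(A)^c$ for $1\leq j\leq k$, and continue with $F_{j+1}=N(F_j)$. By Theorem \ref{raty}(b) and Lemma \ref{seg}, this is a chain with $|F_j|=|I(y^j)|$ for $j\leq k$. Its series is therefore congruent to $L_y$ modulo $p^{k+1}$. The pairs $(x,k-j)$ with $x\in P_j$ form a system with union $A^c$ and weight $y_k\leq n$.
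\end{proof}

We refer to the chain in the last paragraph as the \emph{chain of $A$}.

\section{Sets which are not standard}

We say that a cascade $V$ \emph{splits at level $i$} if $V-J$ is a cascade for some defect $J$ of $V$ at level $i$. The purpose of this section is to prove the following.

\begin{prop}\label{key}
If the set $F_i$ of a chain is not standard, then the series of the chain splits at level $i$.
\end{prop}

We begin with two facts about cascades. They rest on the identity
\begin{equation}\label{carry}
p^bq^a=p^bq^u+p^{b+1}(q^a+q^{a+1}+\dots+q^{u-1})\qquad(a\leq u).
\end{equation}

\begin{lem}\label{add}
Let $L$ be a cascade, let $M\in\LL_j$, and let $a\leq s_j(L)$ be an integer, possibly negative. Then $L+q^aM$ is a cascade, and $c_l(L+q^aM)\geq c_l(L)+c_l(M)$ for all $l$.
\end{lem}
\begin{proof}
List the terms of $L$ and $q^aM$ in order of level, putting those of $L$ first in case of a tie, and number the positions from $0$. In each term, the exponent of $q$ is at most the position. Work through the list, applying (\ref{carry}) to the term in position $u$ and inserting the new terms at the start of the next level. Exponents remain at most positions, each level is finished after finitely many steps, and no level loses a term. The outcome has the form (\ref{casc}).
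\end{proof}

In particular, $\LL_j$ is closed under addition and under multiplication by $q^{-1}$. Observe also that $V$ splits at level $i$ with a defect of type III if and only if
\begin{equation}\label{three}
V=p^i+(i+1)p^{i+1}q+q^2M\quad\text{for some }M\in\LL_{i+1}.
\end{equation}

\begin{lem}\label{up}
If $V$ splits at level $i$, then it splits at level $i+1$.
\end{lem}
\begin{proof}
Let $J$ be the defect, and put $g=0$ if it has type III. We claim that $V-p^{i+1}q^{g+1}$ is a cascade with $s_{i+1}\geq g+2$. For type II this is given. For type I, use Lemma \ref{add} to add $p^iq^{g+2}$ to $V-J$. For type III, add $i-1$ copies of $p^{i+1}q$ to the cascade $p^i+p^{i+1}q+q^2M$. It follows that $c_{i+1}(V)\geq1$ and $s_{i+1}(V)\geq g+3$. So $p^{i+1}q^{g+1}$ is a defect of type I at level $i+1$.
\end{proof}

Next we consider up-sets. Let $G_d(U)$ be the family of inclusion-minimal members of $U$ of size at most $d$. The sets $B(\emptyset,j-1)\cup U^{(j)}$ form a chain with series $v(U)$, whose centres are $\emptyset$ and the inclusion-minimal members of $U$. So by Lemma \ref{chain}, $v(U)$ is a cascade and
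\begin{equation}\label{gens}
s_j(v(U))\geq|G_j(U)|.
\end{equation}
If $G_{d-1}(U)$ is a comb, then equality holds for all $j\leq d$. Indeed, modulo $p^{d+1}$ the series $v(U)$ exceeds that of the comb by $|G_d(U)\setminus G_{d-1}(U)|p^d$.

For $e\in Z$, the sections $U_+=\{x\setminus\{e\}:e\in x\in U\}$ and $U_-=\{x\in U:e\notin x\}$ satisfy $v(U)=pv(U_+)+qv(U_-)$. We take the intersection of an empty family to be the ground set.

\begin{lem}\label{core}
Let $U$ be an up-set without singletons, such that $\bigcap G_{d-1}(U)\neq\emptyset$ and $\bigcap G_d(U)=\emptyset$. If $|G_d(U)|\geq3$, then $v(U)-p^dq$ is a cascade. If $|G_d(U)|=2$, then $v(U)-p^{d+1}q$ is a cascade.
\end{lem}
\begin{proof}
Choose $e\in\bigcap G_{d-1}(U)$ lying in as many members of $G_d(U)$ as possible, say in $\alpha\geq1$ of them. The other $\beta\geq1$ members have size $d$, so
\[
qv(U_-)=p^d(q+\dots+q^\beta)+q^{\beta+1}M_-,\qquad M_-\in\LL_{d+1}.
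\]
If $\alpha\geq2$, then $s_d(pv(U_+))\geq2$ by (\ref{gens}). Since $qv(U_-)-p^dq\in q^2\LL_d$, Lemma \ref{add} shows that $v(U)-p^dq$ is a cascade.

Suppose that $\alpha=1$, and let $x$ be the member containing $e$. Every element of $x$ was a possible choice for $e$, so $x$ is disjoint from the other $\beta$ members. We have $G_{d-1}(U_+)=\{x\setminus\{e\}\}$, and so these $\beta$ sets belong to $G_d(U_+)$. Thus
\[
pv(U_+)=p^{|x|}+p^{d+1}(q+\dots+q^\beta)+q^{\beta+1}M_+,\qquad M_+\in\LL_{d+1}.
\]
Let $M=M_++M_-\in\LL_{d+1}$. If $\beta=1$, then $v(U)-p^{d+1}q=p^{|x|}+p^dq+q^2M$. If $\beta\geq2$, then (\ref{carry}) gives
\[
v(U)-p^dq=p^{|x|}+p^d(q+\dots+q^{\beta-1})+p^{d+1}q^\beta+q^{\beta+1}M.
\]
Both have the form (\ref{casc}).
\end{proof}

\begin{lem}\label{peel}
If $G_{d-1}(U)$ is a comb and $G_d(U)$ is not, then $v(U)$ splits at level $d$ with a defect of type I or II.
\end{lem}
\begin{proof}
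We use induction on $|Z|$. Note that $d\geq2$.

Suppose that $U$ contains exactly $\sigma\geq1$ singletons. Let $U'$ consist of the members avoiding them, on the remaining ground set. Then $U'$ satisfies the hypothesis, so $v(U')$ splits at level $d$ with a defect $J$ of type I or II. Since $v(U)=p(1+\dots+q^{\sigma-1})+q^\sigma v(U')$ and $s_1(v(U'))=0$, the defect $q^\sigma J$ works for $v(U)$.

Suppose that $U$ has no singletons and that some $e$ lies in every member of $G_d(U)$. For $j\leq d$, the family $G_{j-1}(U_+)$ is obtained from $G_j(U)$ by deleting $e$, and one is a comb if and only if the other is. So $v(U_+)$ splits at level $d-1$ with a defect $J$ of type I or II. The cascade $pv(U_+)-pJ$ has $s_d\geq2$, and $v(U_-)\in\LL_{d+1}$. By Lemma \ref{add}, the defect $pJ$ works for $v(U)$.

In the remaining case Lemma \ref{core} applies. Equality holds in (\ref{gens}) for $j\leq d$, so the polynomial subtracted there is a defect with $g=0$.
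\end{proof}

\begin{lem}\label{simplex}
Suppose that $U$ has no member of size less than $d$, and contains all $d$-subsets of a set $w$ of size $d+1$. Then $v(U)=p^d(1+dq)+q^2M$ with $M\in\LL_d$.
\end{lem}
\begin{proof}
For $d=1$ this says that $s_1\geq2$. For $d\geq2$, take sections at an element of $w$. By induction, $pv(U_+)\in p^d(1+(d-1)q)+q^2\LL_d$. The smallest members of $U_-$ have size $d$, so $qv(U_-)\in p^dq+q^2\LL_d$. Now add.
\end{proof}

Note that $p^d(1+dq)=p^{d+1}+(d+1)p^dq$ is exactly the contribution to $v(U)$ of the sets which miss at most one element of $w$.

We now pass to $\PP(Y)$. Given a chain, translate it so that $\emptyset\in F_1$, and replace $F_j$ by its lift of the same parity as $j-1$. The chain condition becomes $\Gamma F_j\subseteq F_{j+1}$, and we call such a sequence a \emph{lifted chain}. Let $B_j$ consist of the subsets of $Y$ of sizes $j-1,j-3,\dots$, so that $B_j\subseteq F_j$ and $|B_j|=f_{j-1}$. The family
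\[
U=\bigcup_{j\geq1}F_j^{(j+1)}
\]
is an up-set without singletons. A member of $F_j$ is \emph{far} if its size is at least $j+3$. By (\ref{count}),
\[
V=V_1+W,\qquad\text{where}\quad V_1=v(U)/p\quad\text{and}\quad W=q^n\sum_j|F_j\setminus B_{j+2}|z^j.
\]
The lifted chain $B_j\cup F_{j-2}$ has series $z^2W=p^2q^{-2}W$. Hence both $V_1$ and $q^{-2}W$ are cascades.

A lifted chain is \emph{regular up to $i$} if $F_1,\dots,F_i$ have no far members and $G_{i+1}(U)$ is a comb. In this case $F_i=B_i\cup U^{(i+1)}$. After ordering $Y$ along the comb, with a common element as the coordinate $0$, this is the lift of an initial segment.

We will use the following compressions. For a two-element set $\pi\subseteq Y$, let $C_\pi F$ be obtained from $F$ by replacing each member $x\supseteq\pi$ by $x\setminus\pi$, unless $x\setminus\pi$ is already in $F$.

\begin{lem}\label{comp}
If $(F_j)$ is a lifted chain, then $(C_\pi F_j)$ is a lifted chain with the same series. Only far members are moved.
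\end{lem}
\begin{proof}
Let $\theta$ be the isometry which exchanges the two coordinates in $\pi$ and flips both. It interchanges $x\supseteq\pi$ with $x\setminus\pi$, and fixes the sets meeting $\pi$ once. So $C_\pi F$ consists of $F\cap\theta F$ together with the members of $F\cup\theta F$ which are disjoint from $\pi$.

Let $x'$ be adjacent to $x\in C_\pi F_j$. If $x\in F_j\cap\theta F_j$, then $x'\in F_{j+1}\cap\theta F_{j+1}$. Otherwise $x$ is disjoint from $\pi$, and $x'\in F_{j+1}\cup\theta F_{j+1}$ is either disjoint from $\pi$ or fixed by $\theta$. In all cases $x'\in C_\pi F_{j+1}$. Sizes are preserved, and the last assertion holds because $B_j\subseteq F_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The lifted chain is not regular up to $i$. By Lemma \ref{up}, it is enough to show that the series $V$ splits at the first level at which regularity fails, and from now on $i$ denotes this level. Among the lifted chains with series $V$ which are regular up to $i-1$ but not up to $i$, take one with $\sum_{x\in F_i}|x|$ least. Compressions fix $F_1,\dots,F_{i-1}$, so
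\begin{equation}\label{least}
\text{a compression which changes $F_i$ makes the chain regular up to $i$.}
\end{equation}
Put $G=G_{i+1}(U)$ and $K=\bigcap G$, and let $\beta$ be the number of far members of $F_i$. Since $G_i(U)$ is a comb and $W=\beta p^i+O(p^{i+1})$, we have $s_i(V_1)=|G|$, $s_i(V)=|G|+\beta$ and $c_i(V)\geq1$.

\medskip\noindent\textbf{Case 1.} $\beta=0$.

Here $G$ is not a comb. By Lemma \ref{peel}, $V_1$ splits at level $i$ with a defect $J$ of type I or II, which is also a defect of $V$. Since $s_i(V_1-J)\geq2$ and $W\in q^2\LL_{i+1}$, Lemma \ref{add} shows that $V-J$ is a cascade.

\medskip\noindent\textbf{Case 2.} $K=\emptyset$ and $|G|\geq3$.

By Lemma \ref{core}, $V_1-p^iq$ is a cascade, and it has $s_i\geq2$. Since $W\in q^2\LL_i$, the series $V-p^iq$ is a cascade. Here $p^iq$ is a defect of type I.

\medskip\noindent\textbf{Case 3.} Neither of the above holds.

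\medskip\noindent\textbf{Claim.} \emph{$F_i$ has just one far member $w$. It satisfies $|w|=i+3$ and $|w\cap K|\geq3$.}

\medskip
First, no set $x$ of size $i+2$ has all its $(i+1)$-subsets in $F_i$. Otherwise the members of $G$ inside $x$ have empty intersection. As we are not in Case 2, $G$ then consists of two disjoint subsets of $x$. Each has size at least $2$, and hence at most $i$. So $G=G_i(U)$ is a comb with no singleton and no common element, which is impossible.

Let $w$ be a smallest far member of $F_i$. If $|w|\geq i+5$, then any $C_\pi$ with $\pi\subseteq w$ moves $w$ to another far set, contrary to (\ref{least}). So $|w|=i+3$. Applying the previous paragraph to $w\setminus\{e\}$, we see that every $e\in w$ lies in a pair $\pi$ for which $C_\pi$ moves $w$.

Suppose that $w'$ is another far member. If $w\not\subseteq w'$, take $e\in w\setminus w'$, so that $C_\pi$ fixes $w'$. If $w\subseteq w'$, then $|w'|\geq i+5$, and $w'$ is still far after one compression. Both contradict (\ref{least}).

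If $K=\emptyset$, then $K$ remains empty after a compression which moves $w$, again contrary to (\ref{least}). If $K\neq\emptyset$ and $|w\cap K|\leq2$, choose $\pi$ with $w\cap K\subseteq\pi\subseteq w$. The set $w\setminus\pi$ avoids $K$, so it is not in $F_i$. Thus $C_\pi$ moves $w$ and makes $K$ empty. This contradiction proves the claim.

\medskip
The $(i+2)$-subsets of $w$ lie in $U$, and by the claim
\[
W=p^iq^2+q^3M,\qquad M\in\LL_{i+1}.
\]

Suppose first that $G\neq\emptyset$. For $e\in w\cap K$ the set $w\setminus\{e\}$ is inclusion-minimal in $U$. So $G_{i+2}(U)$ has at least four members, and its intersection is empty. By Lemma \ref{core} and (\ref{gens}), $V_1-p^{i+1}q$ is a cascade with $s_{i+1}\geq3$. By Lemma \ref{add}, so is
\[
V-p^iq=(V_1-p^{i+1}q)+q^3M.
\]
If $|G|\geq2$, then $p^iq$ is a defect of type I. If $|G|=1$, this cascade is $p^b+p^{i+1}q+q^2M'$ with $b\leq i$ and $M'\in\LL_{i+1}$. Then $V-p^{i+1}q=p^b+p^iq+q^2M'$ is a cascade, and $p^{i+1}q$ is a defect of type II.

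Finally suppose that $G=\emptyset$, so that $F_i=B_i\cup\{w\}$. The compressions with $\pi\not\subseteq w$ fix $F_1,\dots,F_i$. Only finitely many $F_j$ differ from a whole parity class, so we may apply these compressions until they fix every $F_j$. We keep our notation for the resulting chain. By Lemma \ref{simplex},
\[
V_1=p^{i+1}(1+(i+2)q)+q^2M',\qquad M'\in\LL_{i+1}.
\]
Here $q^2M'$ is the contribution of the members of $U$ which miss at least two elements of $w$. Likewise, the term $p^iq^2$ of $W$ is the contribution of the supersets of $w$ of size $j+3$ in each $F_j$, and $q^3M$ is that of all other far sets.

If $M\neq0$, let $j\geq i+1$ be its lowest level. Then $F_j$ has a member $x$ with $|x|\geq j+5$, or with $|x|=j+3$ and $w\not\subseteq x$. While $|x|\geq j+3$, delete from $x$ one element outside $w$ and one further element, taken from $w$ if possible. These steps stay inside $F_j$, and they end at a set of size $j+1$ which misses at least two elements of $w$. Hence $s_j(M')\geq1$.

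By Lemma \ref{add}, $M'+qM\in\LL_{i+1}$, whether or not $M=0$. Since $p^iq^2+p^{i+1}(1+q)=p^i$, we obtain
\[
V=p^i+(i+1)p^{i+1}q+q^2(M'+qM),
\]
which is (\ref{three}).
\end{proof}

\section{The distance to a standard set}

We now show that a split forces the numbers $c_j$ to grow doubly exponentially. For a finite multiset $D$ of positive integers, let $T_j(D)=p^j\sum_{a\in D}q^{-a}$. This is a cascade by Lemma \ref{add}, and $z=T_1(\{1\})$.

\begin{lem}\label{growth}
We have $c_{j+l}(T_j(D))\geq2(|D|/2)^{2^l}$ for all $l\geq0$. Also $2^{2^{t-4}}\leq s_t(z)\leq2^{2^{t-1}}$ for $t\geq4$, and hence $\tau=\log_2\log_2n+O(1)$.
\end{lem}
\begin{proof}
Let $D=\{a_0,\dots,a_{c-1}\}$. By (\ref{carry}),
\[
T_j(D)=p^j(1+q+\dots+q^{c-1})+q^cT_{j+1}(D'),
\]
where $D'$ is the multiset union of the intervals $\{c-u+1,\dots,c+a_u\}$ for $0\leq u<c$. Thus $c_j=c$ and $c_{j+1}=|D'|=\sum_u(a_u+u)\geq c^2/2$. Iterating gives the first assertion. Since $\gamma_4=6$, it also gives the lower bound on $s_t(z)$.

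We have $\max D'=c+\max D$, so for $z$ the multiset at level $j$ has maximum $1+s_{j-1}$. Hence $\gamma_{j+1}\leq\gamma_js_j$ and $1+s_{j+1}\leq(1+s_j)^2$. As $s_1=1$, the upper bound follows.
\end{proof}

\begin{lem}\label{after}
If $V$ splits at level $i$, then for all $l\geq1$ we have
\[
c_{i+l}(V)\geq\gamma_l,\qquad s_{i+l}(V)\geq2+s_l(z),\qquad c_i(V)\leq2+2\big(c_{i+l}(V)/2\big)^{2^{1-l}}.
\]
\end{lem}
\begin{proof}
We can write $V=L+q^\sigma(T_{i+1}(D)+M)$, where $L$ is a cascade with exactly $\sigma\geq2$ terms, all of level at most $i+1$, $M\in\LL_{i+1}$, and $|D|\geq\max(1,c_i(V)-2)$. For type II, take $\sigma=s_i$ and $D=\{1\}$. For type III, take $\sigma=2$ and let $D$ consist of $i$ copies of $1$. For type I, take $\sigma=s_i$. Then $V-J$ has $\sigma-1$ terms of level at most $i$, and the sum of its other terms lies in $q^{\sigma-1}\LL_{i+1}\subseteq q^\sigma\LL_{i+1}$. Also
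\[
J=p^iq^{\sigma-1}+q^\sigma T_{i+1}(\{2,\dots,\sigma-g-1\})
\]
by (\ref{carry}), and $\sigma-g\geq\max(3,c_i(V))$.

By Lemma \ref{add}, $c_j(V)\geq c_j(L)+c_j(T_{i+1}(D))$ for all $j$. The third inequality now follows from Lemma \ref{growth}. By (\ref{carry}), $T_{i+1}(D)-p^iz$ is a sum of terms $p^bq^{-a}$ with $a\geq1$, so it is a cascade. Therefore $c_{i+l}(T_{i+1}(D))\geq c_{i+l}(p^iz)=\gamma_l$, which gives the other two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $V$ be the series of the chain of $A$. Since $N^t(A)$ is not standard, we have $t<k$, and $V$ splits at level $k-t$ by Proposition \ref{key}. By (\ref{excess}) and Lemma \ref{after},
\[
|N(A^c)|-\nu(|A^c|)=c_{k+1}(V)\geq\gamma_{t+1}.
\]
If $t\geq1$, then $n\geq k+s_k(V)\geq(t+1)+2+s_t(z)=n_t$. If $t=0$, then $n\geq3$, because all subsets of $Q_2$ are standard.

For the last assertion, let $R=\{\emptyset,\{1\},\{2,3\}\}$ and $F_j=N^{j-1}(R)$. In $Q_3$ the sum in (\ref{series}) is $3z+5z^2$, which gives $V=2p-p^3=p+pq+q^2pz$. So $c_1=2$ and $c_{j+1}=\gamma_j$, and for $k=t+1$ we have $k+s_k=n_t$. By Lemma \ref{chain}, if $n\geq n_t$ then $A=N^t(R)^c$ is minimal, $N^t(A)=R^c$, and $|N(A^c)|=\nu(|A^c|)+\gamma_{t+1}$. The set $R$ is not standard, since $|N(R)|=\nu(3)+1$.
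\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
Let $A$ be minimal but not standard, and let $F_i$ be the first set in its chain which is not standard. Theorem \ref{sharp} gives $k-i\leq\tau$. Let $S=N^{k-i+1}(F_{i-1})$ if $i\geq2$. If $i=1$, let $S$ be one of the balls of radius $k-1$ in the system. Then $S$ is standard. By Lemma \ref{chain}, $A^c$ is the union of $S$ and at most $c_j$ balls of radius $k-j$ for each $i\leq j\leq k$. There are at most $s_k<n$ of these balls. The series splits at every level $j\geq i$, and $c_k\leq n$, so Lemma \ref{after} gives the stated bound for each radius.

As $\tau=\log_2\log_2n+O(1)$, only $O(1)$ of these balls have radius $\tau$ or $\tau-1$. Hence $|A\Delta S^c|\leq O(f_\tau)+nf_{\tau-2}=O\big(\binom n\tau\big)$.

For the lower bound, let $F=N^\tau(R)$, whose complement is minimal, and let $S$ be any standard set. After applying an isometry of $\PP(Y)$ to the lifts, we may assume that $S$ is an initial segment and $F=N^\tau(R')$, where $R'$ is a set of three vertices which is not standard. Let $S'=N^\tau(I)$, where $I\neq R'$ is the initial segment of size $3$. Two balls of radius $\tau$ with different centres share at most $2f_{\tau-1}=o(f_\tau)$ vertices. So $|F|-|S'|=o(f_\tau)$ and $|F\Delta S'|\geq(2-o(1))f_\tau$. The sets $S$ and $S'$ are nested, whence $|S\Delta S'|\leq|F\Delta S|+o(f_\tau)$. The triangle inequality now gives $|F\Delta S|\geq(1-o(1))f_\tau$.
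\end{proof}

\section{An exact result for each size}

It remains to show that the condition found in Section 3 is also sufficient.

\begin{proof}[Proof of Theorem \ref{each}]
Put $i=k-t$. If $A$ is minimal of size $m$ and $N^t(A)$ is not standard, then the series of its chain splits at level $i$ by Proposition \ref{key}. This series is congruent to $L_y$ modulo $p^{k+1}$, so the condition is necessary.

Conversely, suppose that $J$ satisfies the condition. Then there is a cascade $L=\sum_{a<s}p^{b_a}q^a$, with all levels at most $k$, such that $L+J\equiv L_y$ modulo $p^{k+1}$.

We first check that $k+s\leq n$. For types I and II, Lemma \ref{add} gives $s\leq s_k(L+J)=y_k-k$. For type III with $i<k$, the same bound follows by adding $i$ copies of $p^{i+1}q$ to the cascade $L-p^iq+p^{i+1}q$. For type III with $i=k$, we have $s=2$ and $y=\{1,\dots,k-1,k+1\}$, and the assumption $m\neq n$ says that $k+1<n$.

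So we may choose distinct elements $e_1,\dots,e_{k+1},u_0,\dots,u_{s-1}$ of $Y$. The sets $x_a=\{e_1,\dots,e_{b_a},u_a\}$ form a comb whose up-set has $v=pL$. Let $E=\{e_1,\dots,e_{i+1}\}$, and note that $E\subseteq x_a$ whenever $b_a>i$. For types I and II put $b=b_g$. Then $b\leq i$, and $b_a<b$ for $a<g$, because $g$ is one of $s_0,\dots,s_{i-1}$. We now construct a lifted chain with series $L+J$.

\emph{Type I.} Let $U$ be generated by the comb together with $x=(E\setminus\{e_b\})\cup\{u_g\}$. A superset of $x$ contains no $x_a$ exactly when it avoids $e_b,u_0,\dots,u_{g-1}$. So $v(U)=pL+p^{i+1}q^{g+1}=p(L+J)$. Take $F_j=B_j\cup U^{(j+1)}$.

\emph{Type II.} Here $b_{g+1}=i$, and all later levels exceed $i$. Replace $x_{g+1}$ by $x=(E\setminus\{e_b\})\cup\{u_{g+1}\}$, and let $U$ be the up-set generated. Count each member of $U$ according to the first generator it contains. A superset of $x$ contains no earlier generator exactly when it avoids $u_0,\dots,u_{g-1}$ and does not contain both $e_b$ and $u_g$. So $x$ contributes $p^{i+1}q^g(1-p^2)=p^{i+1}q^{g+1}+pJ$. The other contributions are unchanged, and $v(U)=p(L+J)$. Again take $F_j=B_j\cup U^{(j+1)}$.

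\emph{Type III.} Here $b_0=b_1=i$, and all later levels exceed $i$. Let $w=E\cup\{u_0,u_1\}$, and let $U$ be generated by the $(i+2)$-subsets of $w$ and the sets $x_a$ with $a\geq2$. Take
\[
F_j=B_j\cup U^{(j+1)}\cup\{x\supseteq w:|x|=j+3\}.
\]
This is a lifted chain, and its series is
\[
p^{i+1}(1+(i+2)q)+\sum_{a\geq2}p^{b_a}q^a+p^iq^2=L+J.
\]

In each case, return to $Q_n$ by deleting the coordinate $0$. By Lemma \ref{chain}, $A=F_k^c$ is minimal, has size $m$, and satisfies $N^t(A)=F_i^c$. To see that $F_i$ is not standard, repeat the construction using only the terms of $L$ of level at most $i$. The new chain has the same $F_i$, and its next set is $N(F_i)$. Its series splits at level $i$, so $c_{i+1}\geq1$ by Lemma \ref{up}. Now (\ref{excess}) shows that $F_i$ is not minimal, and so it is not standard.
\end{proof}

We finish with the two simplest cases. The sufficiency of $c_k=0$ in part (a) can also be read off from Theorem \ref{raty}; compare \cite{B1}.

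\begin{cor}\label{small}
Let $0<m<2^n$, let $|I(y)|=2^n-m$ and $k=|y|$, and let $s_j$ and $c_j$ refer to $L_y$.

(a) All minimal sets of size $m$ are standard if and only if $c_k=0$ or $m=n$. This holds for exactly $2^{n-1}+1$ values of $m$.

(b) Let $k\geq2$. There is a minimal set $A$ of size $m$ with $N(A)$ not standard if and only if $c_{k-1}\geq1$ and
\[
c_k\geq\begin{cases}k&\text{if }s_{k-1}=1,\\ \max(1,s_{k-1}-g-2)&\text{if }s_{k-1}\geq2,\end{cases}
\]
where $g$ is the largest $s_j$ not exceeding $s_{k-1}-2$. When this fails, the minimal sets of size $m$ are exactly the sets obtained from a standard set of size $m+c_k$ by deleting any $c_k$ vertices.
\end{cor}
\begin{proof}
If $m=n$, then $k=n-1$ and $L_y=p^k$. In the lifted chain of a minimal set, $F_k$ is $B_k$ together with one more set. This set has size $k+1$, since $|Y|=k+2$. So the minimal set is standard, and both criteria hold for this size.

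Let $m\neq n$. If $c_k\geq1$, then $L_y$ has a defect at level $k$, and subtracting it lowers $s_k$ by at most $1$ and fixes the earlier $s_j$. So the criterion in (a) follows from Theorem \ref{each}. The vertices $y$ with $c_k=0$ are $\{1\}$ and those whose two largest elements are consecutive, and there are $2^{n-1}$ of them.

For a defect $J$ at level $k-1$, the numbers $c_j(L_y-J)$ with $j<k$ are non-negative. By (\ref{carry}), $c_k(L_y-J)$ equals $c_k-(s_{k-1}-g-2)$, $c_k-1$ or $c_k-k$ for types I, II and III respectively. Taking the largest possible $g$ gives the criterion in (b).

If $N(A)$ is standard, then $A$ lies in the standard set $N(F_{k-1})^c$, which has size $m+c_k$ by (\ref{excess}). Conversely, $\nu(m+c_k)=\nu(m)$ by Lemma \ref{seg}, so every subset of size $m$ of a standard set of size $m+c_k$ is minimal.
\end{proof}

\end{document}
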